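\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gs}{\Gamma_{\mathrm{sep}}}

\title[Marginal separation]{Critical angle of attack and long bubbles for the equation of marginal separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the integro-differential equation of Ruban and of Stewartson, Smith and Kaups for the skin friction near the leading edge of a thin airfoil. Its bifurcation diagram has been known from computations and formal asymptotics since the early 1980s. We prove that solutions exist exactly up to a critical value $\Gamma_c>0$ of the rescaled angle of attack $\Gamma$, that there are finitely many for each $\Gamma$, and that there are at least two whenever $0<\Gamma<\Gamma_c$.

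The branch of attached flows continues through a fold at $\Gamma_c$ and ends at $\Gamma=0$ in a singular limit. There the separation bubble has length asymptotic to $9/\Gamma^2$ and closes through a universal front. The main difficulty is a loss of compactness at infinity, which we describe completely by means of a dissipation identity for the one-sided nonlocal term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A laminar boundary layer subject to an adverse pressure gradient may leave the wall. Near the nose of a thin airfoil this happens in stages. At a certain angle of attack a short bubble of reversed flow appears, and at a slightly larger angle the bubble bursts, which leads to stall. The asymptotic description of this process at large Reynolds number is the theory of marginal separation, due to Ruban \cite{R82} and to Stewartson, Smith and Kaups \cite{SSK82}.

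In this paper we solve the steady equation to which that theory reduces the flow, namely
\begin{equation}\label{MS}\tag{MS}
A(x)^2-x^2+\Gamma=\int_x^\infty\frac{A''(z)}{\sqrt{z-x}}\ud z,\quad x\in\R,
\qquad \lim_{|x|\to\infty}\frac{A(x)}{|x|}=1 .
\end{equation}
Here $x$ is the rescaled distance along the wall and $A$ is the skin friction, so that the flow at the wall is reversed where $A<0$. The parameter $\Gamma\in\R$ measures the excess of the angle of attack over the value at which the classical boundary layer first develops a point of zero friction. A positive constant in front of the integral can be removed by scaling. The derivation can be found in \cite[Chapter~4]{SRSK98}.

The computations and formal expansions of \cite{R82,SSK82} and of Brown and Stewartson \cite{BS83} predict the following picture. Solutions exist only up to a critical value $\Gamma_c\approx2.75$, which is interpreted as the bursting of the bubble. Reversed flow sets in before this value. At $\Gamma_c$ the curve of solutions turns back, so that the flow is not unique for $0<\Gamma<\Gamma_c$. The lower branch then ends at $\Gamma=0$, where the bubble becomes infinitely long. To our knowledge this picture has not been proved. We establish each of these qualitative predictions.

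\subsection{Reformulation of the problem}

Write $\jb x=(1+x^2)^{1/2}$, and let $\cE$ be the space of $u\in C(\R)$ with $\int_0^\infty|u|\jb x^{-5/2}\ud x<\infty$. For $u\in\cE\cap C^2$ we set
\begin{equation}\label{Ldef}
\cL u(x)=\frac34\int_0^\infty\frac{u(x+t)-u(x)-tu'(x)}{t^{5/2}}\ud t .
\end{equation}
Two integrations by parts turn the equation in \eqref{MS} into
\begin{equation}\label{main}
\cL A=A^2-x^2+\Gamma .
\end{equation}
By a \emph{solution} we mean a pair $(\Gamma,A)\in\R\times C^2(\R)$ which satisfies \eqref{main} and $A(x)/|x|\to1$ as $|x|\to\infty$.

This is equivalent to \eqref{MS}. Indeed, the boundary terms in the integrations by parts vanish when $A'(x)=o(x^{1/2})$ at $+\infty$. This holds if the improper integral in \eqref{MS} converges, by Kronecker's lemma. It also holds for solutions in our sense, by Proposition \ref{prop:bound}.

With $A=\jb x+u$, equation \eqref{main} becomes
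\begin{equation}\label{ueq}
(2\jb x-\cL)u=g-\Gamma-u^2,\qquad
g=\cL\jb x-1=\int_0^\infty\jb{x+t}^{-3}t^{-1/2}\ud t-1 ,
\end{equation}
and $g$ is smooth and bounded. We denote by $\|\cdot\|$ the supremum norm, by $C_b$ the bounded continuous functions, and by $X$ those which vanish at $\pm\infty$. We shall see that $u\in X$ for every solution. The set $\cS$ of all solutions carries the topology of $(\Gamma,u)\in\R\times X$, and analyticity refers to the same space. The \emph{reattachment point} of a solution is
\[
\ell(A)=\sup\{x:A(x)\le0\},\qquad \sup\varnothing=-\infty .
\]

\subsection{Main results}

The first theorem describes the bifurcation diagram.

\begin{theorem}[Critical angle and global curve]\label{thm:1}
There are numbers $0<\Gs<\Gamma_c<\infty$ with the following properties.
\begin{enumerate}
\item Solvability: \eqref{MS} has a solution if and only if $\Gamma\le\Gamma_c$. For each $\Gamma$ there are finitely many solutions. They are smooth and satisfy $A=|x|+O(1/|x|)$ at infinity.
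\item Multiplicity: there are at least two solutions for every $\Gamma\in(0,\Gamma_c)$. There is exactly one for $\Gamma=\Gamma_c$ and for all sufficiently negative $\Gamma$.
\item Upper branch: for $\Gamma\le\Gamma_c$ there is a pointwise largest solution $\bar A_\Gamma$. It is continuous and pointwise strictly decreasing in $\Gamma$, and analytic for $\Gamma<\Gamma_c$. It is positive on $\R$ if and only if $\Gamma<\Gs$. All other solutions take negative values.
\item Global curve: there is a continuous curve $(\Gamma_s,A_s)_{s\in\R}$ in $\cS$, with an analytic reparameterization near each $s$, which traces the upper branch for $s\le0$. It has a quadratic fold at $(\Gamma_c,\bar A_{\Gamma_c})$ for $s=0$, and it does not meet the upper branch for $s>0$. As $s\to+\infty$, one has $\Gamma_s\to0^+$ and $\ell(A_s)\to\infty$.
\end{enumerate}
\end{theorem}

The second theorem identifies the end of the curve. Its limit $A=-x$ solves \eqref{main} with $\Gamma=0$, but violates the condition at $+\infty$.

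\begin{theorem}[The long-bubble limit]\label{thm:2}
There is $\ell_0>0$ such that, for each $\ell\ge\ell_0$, exactly one solution $(\Gamma^\ell,A^\ell)$ has reattachment point $\ell$. It lies on the curve of Theorem \ref{thm:1}. The function $\ell\mapsto\Gamma^\ell$ is continuous and strictly decreasing, and
\[
\lim_{\ell\to\infty}\sqrt\ell\;\Gamma^\ell=3 .
\]
Moreover, as $\ell\to\infty$,
\[
A^\ell(x)\to-x,\qquad \ell^{-1}A^\ell(\ell+\ell^{-2/3}y)\to U(y)\qquad\text{in }C^1_\loc(\R),
\]
and $\ell^{-1}A^\ell(\ell z)\to z\operatorname{sgn}(z-1)$ locally uniformly in $z\ne1$. Here $U$ is, up to translation, the only bounded nonconstant solution of
\begin{equation}\label{front}
\cL U=U^2-1 .
\end{equation}
It satisfies $U(\pm\infty)=\pm1$, and it is normalized so that its largest zero is $0$.
\end{theorem}

\begin{remark}
We do not determine the value of $\Gamma_c$ or the exact number of solutions. The computations in \cite{BS83} show four solutions in a small range of $\Gamma$, so one should not expect exactly two throughout $(0,\Gamma_c)$. Uniqueness for \emph{all} $\Gamma\le0$ remains open. We also do not address the derivation of \eqref{MS} from the Navier--Stokes equations.
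\end{remark}

\subsection{Difficulties and relation to earlier work}

The closest works are \cite{R82,SSK82,BS83}, to which the predictions proved here are due. The formal analysis of long bubbles was continued by Brown \cite{B85}, and formal expansions near the fold appear in \cite{BK04}. Nonexistence for sufficiently large $\Gamma$ is, to our knowledge, due to Chernyshenko (see \cite[Chapter~4]{SRSK98}), and we claim no novelty for that point. Holmes \cite{H82} studied the local equation $A''=A^2-x^2$ with the same conditions at infinity, and showed that it has exactly two solutions.

Rigorous work on steady separation has mostly concerned the Prandtl equation with a prescribed pressure. See \cite{DM19,SWZ21} for Goldstein's singularity, \cite{DGIM26} for other vanishing rates of the friction, including the linear one, and \cite{IM22} for reversed flow. For the steady triple-deck system, where the pressure is induced by the layer as it is in \eqref{MS}, the results of \cite{IM24,DWWZ25} hold near Couette flow.

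The operator $\cL$ satisfies a maximum principle and the nonlinearity is convex. The upper branch can therefore be treated by the classical methods for problems of Ambrosetti--Prodi type \cite{AP72,A76,CR75}. The lower branch is harder. The operator is not symmetric, the potential $2A$ is large and negative inside a long bubble, and the usual a priori bound in $X$ on bounded ranges of $\Gamma$ is false.

Our main observation is that $\int v'\cL v<0$ for nonzero test functions $v$. This forces a transition between the states $A\approx-|x|$ and $A\approx|x|$ to have a fixed orientation, so that there is at most one far from the origin. It also shows that such a transition can escape to infinity only when $\Gamma\to0$. The law $\Gamma\sim3/\sqrt\ell$ then arises as a solvability condition for the operator $\cL+2x$.

We use rescaling arguments in the manner of Gidas and Spruck \cite{GS81}, and the analytic continuation method of Dancer and of Buffoni and Toland \cite{D73,BT03}. The scheme of following an analytic curve for a nonlocal equation up to a singular profile appears in \cite{EW19} for the Whitham equation and in \cite{GHHR26} for the Euler--Poisson system.

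\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the linear theory, and Section \ref{sec:prop} the a priori description of all solutions. The upper branch and its fold are constructed in Section \ref{sec:local}. In Section \ref{sec:global} we continue the curve and prove both theorems. The appendix states the classical facts on analytic equations that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some elementary lemmas}

The value $\cL u(x)$ depends only on the restriction of $u$ to $[x,\infty)$. The operator $\cL$ annihilates affine functions, and $\cL[u(x_0+r\,\cdot)]=r^{3/2}(\cL u)(x_0+r\,\cdot)$ for $r>0$. Its Fourier symbol is
\[
\sigma(\xi)=-\sqrt{\pi/2}\,|\xi|^{3/2}(1+i\operatorname{sgn}\xi).
\]
Its adjoint $\cL^*\varphi=(t_+^{-1/2}*\varphi)''$ maps Schwartz functions continuously to functions of size $O(\jb x^{-5/2})$, and does not extend supports to the left. Thus $\cL u$ is defined as a distribution for all $u\in\cE$. From \eqref{Ldef} we get the product rule
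\begin{equation}\label{product}
\cL(\eta u)-\eta\cL u=u\cL\eta+\frac34\int_0^\infty\frac{(\eta(x+t)-\eta(x))(u(x+t)-u(x))}{t^{5/2}}\ud t .
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put $E(t)=\frac2\pi t_+^{1/2}\chi(t)$.

\begin{lemma}[Regularity and compactness]\label{lem:reg}
There is a smooth function $S$, which is $O(\jb t^{-5/2})$ together with all its derivatives, such that
\begin{equation}\label{rep}
u(x)=\int_0^1E(t)f(x+t)\ud t+\int_0^\infty S(t)u(x+t)\ud t
\end{equation}
whenever $u\in\cE$ and $f=\cL u$ is continuous. For such functions the following hold.
\begin{enumerate}
\item If $f\in C^k$, then $u\in C^{k+1}$. For every constant $\gamma$,
\[
\|u'\|_{C^{1/2}[x,x+1]}\le C\sup_{[x,x+2]}|f-\gamma|+C\int_0^\infty|u(x+t)|\jb t^{-5/2}\ud t .
\]
\item Let $u_n$ and $\cL u_n$ be locally uniformly bounded, and assume that
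\[
\lim_{R\to\infty}\limsup_{n\to\infty}\int_R^\infty|u_n|x^{-5/2}\ud x=0 .
\]
Then a subsequence converges in $C^1_\loc$ to some $u\in\cE$, and $\cL u_n\to\cL u$ as distributions.
\item If $\cL u=Vu$ with $V$ continuous, and $u=0$ on $[a,\infty)$, then $u\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t_+^{-1/2}*t_+^{1/2}=\frac\pi2t_+$, the distribution $S=\delta_0-\cL^*E$ equals $\cL^*\big(\frac2\pi t_+^{1/2}(1-\chi)\big)$. It is therefore smooth, and it vanishes for $t\le\frac12$. For $t>1$ it equals $-\frac34\int E(s)(t-s)^{-5/2}\ud s$, which gives the decay. Testing $\cL u=f$ against mollifications of $E(\cdot-x)$ yields \eqref{rep}.

Part (i) follows by differentiation, because $E'\in L^1$, $\int E'=0$ and $\|E'(\cdot+h)-E'\|_{L^1}\le C|h|^{1/2}$. Part (ii) follows from (i) and the Arzel\`a--Ascoli theorem. In (iii), formula \eqref{rep} gives $|u(x)|\le C_R\int_x^a|u|$ on $[a-R,a]$, and Gronwall's lemma applies.
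\end{proof}

By (i), continuous solutions of our equations are smooth when the coefficients are smooth. The tail condition in (ii) holds if $|u_n|\le C\jb x^{5/4}$. We use both facts without further comment.

For $u\in\cE\cap C^2$, formula \eqref{Ldef} shows that
\begin{equation}\label{touch}
u'(a)=0\ \text{ and }\ u\ge u(a)\text{ on }[a,\infty)\quad\Longrightarrow\quad\cL u(a)\ge0,
\end{equation}
with equality only if $u$ is constant on $[a,\infty)$.

\begin{lemma}[Maximum principles]\label{lem:mp}
Let $V$ be continuous and $z\in\cE\cap C^2$.
\begin{enumerate}
\item If $V\ge1$, $z$ is bounded below and $(V-\cL)z\ge0$, then $z\ge0$.
\item Let $\cL z=Vz$. If $V\ge0$ on $[a,\infty)$ and $z(a)=z(+\infty)=0$, then $z\equiv0$. The same conclusion holds if $V\ge0$ on $\R$ and $z\in X$.
\item Let $V>0$ outside a compact set. Assume that $z,w\in X\cap C^2$, that $w>0$, and that $(V-\cL)z$ and $(V-\cL)w$ are nonnegative. If $z$ takes a negative value, then $(V-\cL)z$ and $(V-\cL)w$ both vanish on some half-line $[a,\infty)$.
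\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $z+\varepsilon(\jb x+\|\cL\jb x\|)$ satisfies the same inequality and attains its minimum. By \eqref{touch} this minimum is nonnegative. Let $\varepsilon\to0$.

(ii) At a negative minimum of $z$ over $[a,\infty)$ we would have $\cL z>0\ge Vz$. The same applies to $-z$. So $z=0$ on $[a,\infty)$, and Lemma \ref{lem:reg}(iii) concludes. For the second assertion, take the minimum over $\R$.

(iii) Let $V>0$ outside $I=[-R,R]$. By \eqref{touch}, a supersolution in $X$ which is nonnegative on $I$ is nonnegative on $\R$. Hence $\tau=\max_I(-z/w)$ is positive, and $z+\tau w$ is nonnegative on $\R$ with a zero $a$. The equality case of \eqref{touch} gives $z+\tau w=0$ on $[a,\infty)$. On that half-line the nonnegative functions $(V-\cL)z$ and $\tau(V-\cL)w$ have sum zero.
\end{proof}

Next we record the dissipation identity. Let
\[
\cD(v)=\frac14\int_\R\int_0^\infty\frac{(v'(x+t)-v'(x))^2}{t^{3/2}}\ud t\ud x ,
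\]
and let $\eta_R=\eta(\cdot/R)$, where $\eta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$.

\begin{lemma}[Dissipation]\label{lem:diss}
Let $u$ be smooth, with $u$ and $u'$ bounded, and put $v_R=\eta_Ru$. Then
\[
\cD(v_R)+\int_\R v_R'\,\eta_R\,\cL u\ud x
\]
is bounded as $R\to\infty$. It tends to zero if $u'(\pm\infty)=0$.
\end{lemma}

\begin{proof}
For $v\in C_c^\infty$ we have $\cL v(x)=\frac12\int_0^\infty(v'(x+t)-v'(x))t^{-3/2}\ud t$ and
\[
\int v'(x)\big(v'(x+t)-v'(x)\big)\ud x=-\frac12\int\big(v'(x+t)-v'(x)\big)^2\ud x .
\]
Hence $\int v'\cL v=-\cD(v)$. In \eqref{product} with the cutoff $\eta_R$, the numerator is at most $CR^{-1}t\min(t,1)$ in modulus. So $|\cL v_R-\eta_R\cL u|\le C/R$, and the quantity in the statement is $O\big(R^{-1}\int_{-2R}^{2R}|v_R'|\big)$. Both claims follow.
\end{proof}

\subsection{On linear operators with growing potentials}

\begin{lemma}[Liouville theorems]\label{lem:liou}
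Let $v\in C_b$.
\begin{enumerate}
\item If $\cL v=\kappa v$ with $\kappa\in\R\setminus\{0\}$, then $v=0$.
\item If $\cL v+2xv=\gamma$ with $\gamma\in\R$, then $v=0$ and $\gamma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that $\hat v$ is supported at the origin. Then $v$ is constant, and the equation gives the result. In (i) this is clear, since $\sigma-\kappa$ is smooth and nonzero on $\R\setminus\{0\}$.

In (ii) we have $\hat v'=\frac i2\sigma\hat v$ away from the origin. So $\hat v=c_\pm e^{\psi}$ on $\pm\xi>0$, where
\[
\psi(\xi)=\frac i2\int_0^\xi\sigma,\qquad \operatorname{Re}\psi(\xi)=\tfrac15\sqrt{\pi/2}\,|\xi|^{5/2}.
\]
Take $\varphi\in C_c^\infty$ with integral one. The functions $\varphi(\xi\mp n)e^{-\psi(\xi)}$ tend to zero in the Schwartz space, while their pairing with $\hat v$ equals $c_\pm$ for large $n$. Thus $c_\pm=0$.
\end{proof}

\begin{lemma}[Decay]\label{lem:decay}
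Let $1\le\beta\le\frac54$. Let $u,V,f$ be continuous with $\cL u=Vu+f$. Assume that $u=o(|x|)$ and $f=O(\jb x^{1-\beta})$, and that $V(x)/|x|$ has finite nonzero limits at $\pm\infty$. Then $u=O(\jb x^{-\beta})$.
\end{lemma}

\begin{proof}
Let $\rho_n=\jb x^{-\beta}+\jb x/n$, and let $N_n=\max|u|/\rho_n$ be attained at $x_n$. If the claim fails, then $N_n\to\infty$ and $|x_n|\to\infty$. Set $r_n=|x_n|^{-2/3}$ and $W_n(y)=u(x_n+r_ny)/u(x_n)$. The inequality $\jb{x+h}\le\jb x(1+|h|)$ gives $|W_n(y)|\le(1+r_n|y|)^{5/4}$. Locally uniformly in $y$,
\[
\cL W_n=|x_n|^{-1}V(x_n+r_ny)W_n+O(1/N_n).
\]
A subsequence converges to a bounded solution of $\cL W=\kappa W$ with $\kappa\ne0$ and $W(0)=1$. This contradicts Lemma \ref{lem:liou}(i).
\end{proof}

\begin{lemma}[Estimate at the limiting profile]\label{lem:inner}
There is $C_*\ge1$ such that, for all bounded $v\in C^2(\R)$ and all $\gamma\in\R$,
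\[
\|v\|+|\gamma|\le C_*\big\|\jb x^{-1}(\cL v+2xv-\gamma)\big\| .
\]
\end{lemma}

\begin{proof}
Suppose that $\|v_n\|+|\gamma_n|=1$ while the norm on the right tends to zero. By Lemma \ref{lem:liou}(ii), $\gamma_n\to0$ and $v_n\to0$ locally uniformly. So there are points with $|x_n|\to\infty$ and $|v_n(x_n)|\ge\frac12$. A subsequence of $v_n(x_n+|x_n|^{-2/3}y)$ then converges to a nonzero bounded solution of $\cL W=\pm2W$, which is impossible.
\end{proof}

\begin{lemma}[Resolvent]\label{lem:res}
Let $\lambda\ge0$. For $f\in C_b$, the equation $(2\jb x+\lambda-\cL)u=f$ has a unique solution $u=\cK_\lambda f$ in $C_b$. The operator $\cK_\lambda$ preserves nonnegativity and is compact from $C_b$ to $X$.
\end{lemma}

\begin{proof}
The difference of two solutions is smooth, so uniqueness follows from Lemma \ref{lem:mp}(i).

For $n\ge2$ the function $(n-\sigma)^{-1}$ belongs to $H^1(\R)$. It is therefore the Fourier transform of some $G_n\in L^1$ with $\int G_n=1/n$, and $(n-\cL)(G_n*f)=f$. Lemma \ref{lem:mp}(i), applied with nonnegative test functions $f$, gives $G_n\ge0$. Let $V_n=\min(2\jb x+\lambda,n)$. The map $u\mapsto G_n*(f+(n-V_n)u)$ is a contraction of $C_b$ with constant $1-2/n$. Its fixed point solves $(V_n-\cL)u_n=f$, obeys $\|u_n\|\le\|f\|/2$, and is nonnegative if $f$ is. Letting $n\to\infty$ gives existence and positivity.

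Finally, $|\cK_\lambda f|\le\|f\|\,\cK_\lambda1\le C\|f\|\jb x^{-1}$ by Lemma \ref{lem:decay}. Together with Lemma \ref{lem:reg}(i), this gives compactness.
\end{proof}

\section{Properties of solutions}\label{sec:prop}

The results of this section apply to every solution of \eqref{MS}. Existence is discussed afterwards.

\subsection{Two rigidity results}

\begin{proposition}[Orientation and uniqueness of the front]\label{prop:front}
Every bounded nonconstant solution of \eqref{front} satisfies $U(\pm\infty)=\pm1$. At most one such solution has $0$ as its largest zero. For that solution $U'(0)>0$, and every bounded solution of $\cL\Phi=2U\Phi$ is a multiple of $U'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reg}, $U$ is smooth and $U'$ is bounded. With $F(U)=\frac13U^3-U$ and $v_R=\eta_RU$,
\begin{equation}\label{frontid}
\int v_R'\eta_R(U^2-1)\ud x=\int\eta_R\eta_R'\big(U(U^2-1)-2F(U)\big)\ud x .
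\end{equation}
This is bounded in $R$, so Lemma \ref{lem:diss} and Fatou's lemma give $\cD(U)<\infty$. Hence any limit of translates $U(x_n+\cdot)$ with $|x_n|\to\infty$ has constant derivative. Being a bounded solution of \eqref{front}, it equals $1$ or $-1$. It follows that $U'(\pm\infty)=0$ and that $U$ has limits $U_\pm\in\{-1,1\}$ at $\pm\infty$.

The right side of \eqref{frontid} now tends to $F(U_+)-F(U_-)$. Using Lemma \ref{lem:diss} again, we get
\[
0<\cD(U)\le F(U_-)-F(U_+).
\]
Since $F(\mp1)=\pm\frac23$, this forces $U_\pm=\pm1$.

If $U_1$ and $U_2$ both have largest zero $0$, then $z=U_1-U_2$ solves $\cL z=(U_1+U_2)z$ and vanishes by Lemma \ref{lem:mp}(ii). Since $\cL U(0)=-1$, \eqref{touch} excludes $U'(0)=0$.

Finally, choose $c$ so that $\Psi=\Phi-cU'$ vanishes at $0$. Then $\Psi$ is a bounded solution of $\cL\Psi=2U\Psi$. Limits of its translates at $+\infty$ solve $\cL W=2W$, so $\Psi(+\infty)=0$ by Lemma \ref{lem:liou}(i). Lemma \ref{lem:mp}(ii) gives $\Psi=0$.
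\end{proof}

From now on $U$ denotes this normalized front, if it exists. Its existence will follow from Propositions \ref{prop:long} and \ref{prop:curve}.

\begin{proposition}[Rigidity of the infinite bubble]\label{prop:rigid}
Let $A\in C^2$ satisfy \eqref{main}, with $A(x)/x\to-1$ as $x\to\pm\infty$. Then $\Gamma=0$ and $A=-x$.
\end{proposition}

\begin{proof}
The function $b=A+x$ solves
\begin{equation}\label{beq}
\cL b=(b-2x)b+\Gamma .
\end{equation}
By Lemma \ref{lem:decay}, $b=O(\jb x^{-1})$. So $\cL b$ is bounded, and $b'$ is bounded and uniformly continuous. In particular $b'(\pm\infty)=0$. With $v_R=\eta_Rb$, integration by parts gives
\[
\int v_R'\eta_R\cL b\ud x=\int v_R^2\ud x+\int\eta_R\eta_R'\big(\tfrac13b^3-\Gamma b\big)\ud x .
\]
The last term tends to zero. By Lemma \ref{lem:diss}, $\cD(v_R)+\int v_R^2\to0$. Thus $b=0$, and then $\Gamma=0$.
\end{proof}

\subsection{Shape of the solutions}

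To a solution $(\Gamma,A)$ we attach the functions
\[
m(x)=(1+x^2+|\Gamma|)^{1/2},\qquad r(x)=m(x)^{-2/3},\qquad a(x)=A(x)/m(x).
\]
Its \emph{rescaling at $x_0$} is $W(y)=A(x_0+r_0y)/m_0$, where $m_0=m(x_0)$ and $r_0=r(x_0)$. It solves
\begin{equation}\label{resc}
\cL W=W^2-q,\qquad q(y)=\frac{(x_0+r_0y)^2-\Gamma}{m_0^2}.
\end{equation}
Since $m$ is $1$-Lipschitz, we also have
\begin{equation}\label{mlip}
|m(x_0+r_0y)/m_0-1|\le m_0^{-5/3}|y| .
\end{equation}

\begin{proposition}[Universal bounds]\label{prop:bound}
Every solution is smooth, has a bounded derivative, and satisfies $u=A-\jb x=O(\jb x^{-1})$. Moreover, for an absolute constant $C$,
\[
u\le(\|g\|+|\Gamma|)^{1/2},\qquad |A|\le Cm,\qquad \Gamma\le C .
\]
\end{proposition}

\begin{proof}
The first sentence follows from \eqref{ueq} and Lemmas \ref{lem:decay} and \ref{lem:reg}. At a positive maximum of $u$ we have $\cL u\le0$, so \eqref{ueq} gives $u^2\le g-\Gamma$ there. This proves the bound for $u$, and hence $A\le Cm$.

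Let $N=\|a\|<\infty$, and let $W$ be the rescaling at an arbitrary point. By \eqref{mlip}, $|W|\le N(1+|y|)$ and $|q|\le(1+|y|)^2$. Formula \eqref{rep} applied to \eqref{resc} gives
\[
\int_0^1E(t)W(y+t)^2\ud t\le C(1+N)(1+|y|)^2,\qquad y\in\R .
\]
Since $E\ge0$ and $E\ge1/\pi$ on $[\frac14,\frac12]$, we deduce that $\int_y^{y+1}|W|\le C(1+N)^{1/2}(1+|y|)$. Now use \eqref{rep} at $y=0$ and discard the term containing $W^2$. This yields $W(0)\ge-C(1+N)^{1/2}$. Together with the upper bound, we get $N\le C(1+N)^{1/2}$, so $N\le C$.

Finally, \eqref{rep} for $A$ at $x=0$ gives $\int_0^1E(t)(\Gamma-t^2)\ud t\le C(1+|\Gamma|)^{1/2}$. This bounds $\Gamma$ from above.
\end{proof}

\begin{lemma}[Local limits]\label{lem:limits}
Consider a sequence of solutions, rescaled at points where $m_0\to\infty$. A subsequence of the rescalings converges in $C^1_\loc$ to $1$, to $-1$, or to a translate of $U$.
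\end{lemma}

\begin{proof}
We have $|W|\le C(1+m_0^{-5/3}|y|)$. Since $\Gamma$ is bounded above, $q\to1$ locally uniformly. So a subsequence converges to a bounded solution of \eqref{front}, and Proposition \ref{prop:front} applies.
\end{proof}

\begin{lemma}[Reversed flow propagates upstream]\label{lem:prop}
For each $\varepsilon\in(0,1)$ there are $T,M\ge1$ such that every solution has the following property. If $x_1\le x_0-Tr(x_0)$ and $m\ge M$ on $[x_1,x_0]$, then
\[
|a(x_0)-1|\ge\varepsilon\quad\Longrightarrow\quad|a(x_1)+1|<\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose $T\ge1$ such that $|U(y)\mp1|<\varepsilon$ for $\pm y\ge T/2$, or take $T=1$ if there is no front. Every limit $W$ in Lemma \ref{lem:limits} with $|W(0)-1|\ge\varepsilon$ then satisfies $|W+1|<\varepsilon$ on $(-\infty,-T]$. Arguing by contradiction with that lemma and \eqref{mlip}, we find $M\ge2T$ such that
\begin{equation}\label{step}
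m(x)\ge M,\quad|a(x)-1|\ge\varepsilon\quad\Longrightarrow\quad|a+1|<\varepsilon\ \text{ on }[x-3Tr(x),\,x-Tr(x)].
\end{equation}

Suppose that the lemma fails for this $M$. Put $x_0'=x_0-Tr(x_0)$, and let $z$ be the largest point of $[x_1,x_0']$ at which $|a+1|\ge\varepsilon$. By \eqref{step}, $z<x_0-3Tr(x_0)$. Since $M\ge2T$, we have $r(x_0')\le2r(x_0)$, and so $z<x_0'-Tr(x_0')$. By the intermediate value theorem there is $z'\in(z,x_0')$ with $z'-Tr(z')=z$. The choice of $z$ gives $|a(z')+1|<\varepsilon$, hence $|a(z')-1|\ge\varepsilon$. Then \eqref{step} at $z'$ gives $|a(z)+1|<\varepsilon$, a contradiction.
\end{proof}

\begin{proposition}[At most one distant transition]\label{prop:shape}
Let $\varepsilon,T,M$ be as above. For a solution, put $\ell=\ell(A)$ and $\ell_*=\max(\ell,M)$.
\begin{enumerate}
\item If $|\Gamma|\ge M^2$, then $|a-1|<\varepsilon$ on $\R$.
\item One has $|a-1|<\varepsilon$ for $x\le-M$ and for $x\ge\ell_*+T\ell_*^{-2/3}$.
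\item If $\ell\ge M$, then $|a+1|<\varepsilon$ for $M\le x\le\ell-T\ell^{-2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) or the first half of (ii) failed at $x_0$, Lemma \ref{lem:prop} with $x_1\to-\infty$ would contradict $a(-\infty)=1$. If the second half of (ii) failed, the lemma with $x_1=\ell_*$ would give $A(\ell_*)<0$, which is false. For (iii), apply the lemma with $x_0=\ell$.
\end{proof}

\subsection{Solutions with a long bubble}

\begin{proposition}[Limiting profiles]\label{prop:long}
Let $(\Gamma_n,A_n)$ be solutions with $\ell_n=\ell(A_n)\to\infty$. Then $\Gamma_n\to0$, the front $U$ exists, and
\[
A_n\to-x,\qquad \ell_n^{-1}A_n(\ell_n+\ell_n^{-2/3}y)\to U(y)\qquad\text{in }C^1_\loc .
\]
Moreover, for any points $x_n$ and $d_n=\ell_n^{2/3}(x_n-\ell_n)$,
\begin{equation}\label{sides}
d_n\to\pm\infty\quad\Longrightarrow\quad\frac{A_n(x_n)\mp x_n}{\jb{x_n}}\to0 .
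\end{equation}
\end{proposition}

\begin{proof}
The sequence $\Gamma_n$ is bounded by Proposition \ref{prop:shape}(i). By Proposition \ref{prop:bound}, every subsequence has a further subsequence along which $(\Gamma_n,A_n)$ converges locally to a pair $(\Gamma,A)$ satisfying \eqref{main}. Parts (ii) and (iii) of Proposition \ref{prop:shape}, with $\varepsilon$ arbitrary, give $A(x)/x\to-1$ at both ends. So $(\Gamma,A)=(0,-x)$ by Proposition \ref{prop:rigid}.

This proves \eqref{sides} when $x_n$ is bounded. When $|x_n|\to\infty$, it follows from Proposition \ref{prop:shape}.

Any limit of the rescalings at $\ell_n$ vanishes at $0$ and is nonnegative on $[0,\infty)$. By Lemma \ref{lem:limits} it is a translate of $U$, and since $U'(0)>0$ it is $U$ itself. As $m(\ell_n)/\ell_n\to1$, we may use $\ell_n$ in place of $m(\ell_n)$ in the rescaling.
\end{proof}

The next lemma measures the effect of the distant front on the region $x=O(1)$.

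\begin{lemma}[Solvability condition]\label{lem:solv}
There are $\varepsilon_0,\ell_1,C>0$ with the following property. Let $\ell\ge\ell_1$, and let $w\in\cE\cap C^2$ be bounded on $(-\infty,0]$. Assume that $\cL w=Vw+\gamma$, where $\gamma\in\R$ and $|V+2x|\le\varepsilon_0\jb x$ for $x\le3\ell/4$. Put
\[
P=\sup_{[\ell/8,\,3\ell/4]}|w|,\qquad Q=\int_{\ell/2}^\infty|w(z)|z^{-5/2}\ud z,\qquad \delta=\ell^{-3/2}P+\ell^{-1}Q .
\]
Then
\[
\Big|\gamma-\frac34\int_{\ell/2}^\infty w(z)z^{-5/2}\ud z\Big|\le C\delta .
\]
\end{lemma}

\begin{proof}
Take $\varepsilon_0=1/(2C_*)$ and $\ell_1=12C_*$. Let $\theta(x)=\chi(2x/\ell)$, which equals $1$ for $x\le\ell/4$ and $0$ for $x\ge\ell/2$. Set $v=\theta w$ and $h=\cL v-\theta\cL w$.

\emph{Step 1: the commutator.} We claim that
\begin{equation}\label{comm}
|h(0)|\le C\ell\delta,\qquad |h(x)-h(0)|\le C\delta|x|\quad\text{on }\R .
\end{equation}
For $x\le\ell/8$ we have
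\begin{equation}\label{hleft}
h(x)=-\frac34\int_{\ell/4}^\infty(1-\theta(z))w(z)(z-x)^{-5/2}\ud z ,
\end{equation}
and $z-x\ge z/2$ in the integral. So $|h|\le C\ell\delta$ and $|h'|\le C\delta$ there. For $x\ge\ell/2$ we have $h=0$.

It remains to show that $|h|\le C\ell\delta$ on $[\ell/8,\ell/2]$. We use \eqref{product}, in which $|w\cL\theta|\le C\ell^{-3/2}P$ and $|\theta'|\le C/\ell$. By Lemma \ref{lem:reg}(i), $|w'|\le C(\ell P+Q)$ on $[\ell/8,\ell/2+1]$. The ranges $t\le1/\ell$, $1/\ell\le t\le\ell/4$ and $t\ge\ell/4$ of the integral in \eqref{product} therefore contribute at most
\[
C\ell^{-3/2}(\ell P+Q),\qquad C\ell^{-1/2}P,\qquad C(\ell^{-3/2}P+Q),
\]
respectively. Each is bounded by $C\ell\delta$, and \eqref{comm} follows.

\emph{Step 2: conclusion.} The bounded function $v$ satisfies
\[
\cL v+2xv-(\gamma+h(0))=(V+2x)v+(\theta-1)\gamma+h-h(0).
\]
By Lemma \ref{lem:inner} and \eqref{comm},
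\[
\|v\|+|\gamma+h(0)|\le C_*\big(\varepsilon_0\|v\|+4\ell^{-1}|\gamma+h(0)|+C\delta\big).
\]
The first two terms on the right can be absorbed, so $|\gamma+h(0)|\le C\delta$. By \eqref{hleft}, $-h(0)$ differs from $\frac34\int_{\ell/2}^\infty wz^{-5/2}\ud z$ by at most $C\ell^{-3/2}P$.
\end{proof}

\begin{proposition}[Length of the bubble]\label{prop:law}
In the setting of Proposition \ref{prop:long}, $\sqrt{\ell_n}\,\Gamma_n\to3$.
\end{proposition}

\begin{proof}
The function $b_n=A_n+x$ solves \eqref{beq} and is bounded on $(-\infty,0]$. By \eqref{sides}, $\sup_{x\le3\ell_n/4}|b_n|/\jb x\to0$. So Lemma \ref{lem:solv} applies for large $n$, with $V=b_n-2x$, $P=o(\ell_n)$ and $Q=O(\ell_n^{-1/2})$. It gives
\[
\sqrt{\ell_n}\,\Gamma_n=\frac34\int_{1/2}^\infty\frac{b_n(\ell_nz)}{\ell_n}\,z^{-5/2}\ud z+o(1).
\]
By Proposition \ref{prop:bound}, \eqref{sides} and dominated convergence, the right side tends to $\frac34\int_1^\infty2z^{-3/2}\ud z=3$.
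\end{proof}

\section{Structure of the upper branch}\label{sec:local}

\subsection{Functional setting}

By Lemma \ref{lem:res} and Proposition \ref{prop:bound}, $\cS$ is the zero set of the analytic map
\[
\cF:\R\times X\to X,\qquad \cF(\Gamma,u)=u+\cK_0(u^2+\Gamma-g).
\]
The derivative $\mathrm d_u\cF$ is a compact perturbation of the identity, so it is Fredholm of index zero. For $z\in X$ and $f\in C_b$, the equation $\mathrm d_u\cF\,z=\cK_0f$ means that $(2A-\cL)z=f$.

We call a solution \emph{nondegenerate} if $\mathrm d_u\cF$ is injective. Near such a solution, $\cS$ is an analytic graph over $\Gamma$. At any solution, Lemma \ref{lem:mp}(ii) shows that
\begin{equation}\label{kernel}
z\mapsto z(x_*)\ \text{ is injective on }\ker\mathrm d_u\cF\quad\text{for every }x_*>\ell(A).
\end{equation}
In particular, the kernel has dimension at most one.

\begin{lemma}[Compactness]\label{lem:compact}
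Bounded subsets of $\cS$ are relatively compact. For every $K$, the set $\{(\Gamma,A)\in\cS:\Gamma\ge-K,\ \ell(A)\le K\}$ is bounded.
\end{lemma}

\begin{proof}
The first claim follows from the compactness of $\cK_0$. On the given set, Proposition \ref{prop:shape}(ii) provides a fixed $R$ such that $A>0$ for $|x|>R$. Proposition \ref{prop:bound} bounds $\Gamma$ and $u$ from above, and it bounds $|u|$ on $[-R,R]$. If $u$ has a negative minimum at a point with $|x|>R$, then \eqref{ueq} and \eqref{touch} give $(A+\jb x)u\ge g-\Gamma$ there. Hence $u\ge-\|g\|-|\Gamma|$.
\end{proof}

\subsection{Maximal solutions}

We call $B\in\cE\cap C^2$ a \emph{subsolution} for $\Gamma$ if $B-\jb x$ is bounded above and $\cL B\ge B^2-x^2+\Gamma$.

\begin{lemma}[Monotone iteration]\label{lem:iter}
Let $B_1,B_2$ be subsolutions for $\Gamma$ such that $\max(B_1,B_2)-\jb x$ is bounded below. Then there is a largest solution $\bar A_\Gamma$, and $\bar A_\Gamma\ge\max(B_1,B_2)$.
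\end{lemma}

\begin{proof}
Choose $\lambda\ge(\|g\|+|\Gamma|)^{1/2}$ such that $B_j-\jb x\le\lambda$ for $j=1,2$. Define smooth functions by
\[
u_0=\lambda,\qquad u_{n+1}=\cK_{2\lambda}(2\lambda u_n-u_n^2+g-\Gamma).
\]
Let $v=B-\jb x$, where $B$ is $B_1$, $B_2$ or any solution for this $\Gamma$. Then $v\le\lambda$, by the choice of $\lambda$ and Proposition \ref{prop:bound}. Moreover,
\[
(2\jb x+2\lambda-\cL)v\le2\lambda v-v^2+g-\Gamma,
\]
while $u_0$ satisfies the reverse inequality. The function $t\mapsto2\lambda t-t^2$ increases on $(-\infty,\lambda]$. So Lemma \ref{lem:mp}(i) gives $v\le u_{n+1}\le u_n$ by induction. The sequence is bounded and $\cK_{2\lambda}$ is compact, so it converges in $X$. The limit solves \eqref{ueq} and dominates every such $v$.
\end{proof}

Let $\Gamma_c$ be the supremum of the values of $\Gamma$ for which a solution exists. For two solutions $(\Gamma,A)$ and $(\tilde\Gamma,\tilde A)$, subtraction gives
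\begin{equation}\label{diff}
(2A-\cL)(A-\tilde A)=(A-\tilde A)^2+\tilde\Gamma-\Gamma .
\end{equation}

\begin{proposition}[The upper branch]\label{prop:upper}
We have $0<\Gamma_c<\infty$, and $\bar A_\Gamma$ exists for all $\Gamma\le\Gamma_c$. It is continuous and pointwise strictly decreasing in $\Gamma$. For $\Gamma<\Gamma_c$ it is nondegenerate and analytic in $\Gamma$, and
\begin{equation}\label{pos}
z\in X\cap C^2,\quad(2\bar A_\Gamma-\cL)z\ge0\quad\Longrightarrow\quad z\ge0 .
\end{equation}
Every nonnegative solution is maximal and nondegenerate.
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} A solution for $\tilde\Gamma$ is a subsolution for every $\Gamma\le\tilde\Gamma$. By Lemma \ref{lem:iter}, $\bar A_\Gamma$ then exists and dominates it. If $A\ge0$ is a solution, Lemma \ref{lem:mp}(ii) with $V=A+\bar A_\Gamma$ gives $A=\bar A_\Gamma$. The same lemma with $V=2A$ gives nondegeneracy.

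For $\Gamma=0$, the subsolutions $\pm x$ give $\bar A_0\ge|x|$. Since $\bar A_0$ is differentiable, it is positive at the origin too. So it is nondegenerate, and $\Gamma_c>0$ by the implicit function theorem. Proposition \ref{prop:bound} gives $\Gamma_c<\infty$. As $\Gamma\uparrow\Gamma_c$, the numbers $\ell(\bar A_\Gamma)$ stay bounded above, by Proposition \ref{prop:long} and because $\Gamma_c\ne0$. Lemma \ref{lem:compact} then yields a solution at $\Gamma_c$.

\emph{Step 2: positivity of the linearization.} Let $\Gamma<\tilde\Gamma\le\Gamma_c$, and let $A$ be any solution for $\Gamma$ with $w=A-\bar A_{\tilde\Gamma}\ge0$. By \eqref{diff}, $(2A-\cL)w>0$ everywhere. So $w>0$ by \eqref{touch}, and Lemma \ref{lem:mp}(iii) shows that \eqref{pos} holds with $A$ in place of $\bar A_\Gamma$. Taking $z=A-\bar A_\Gamma$ and using \eqref{diff}, we find that $A=\bar A_\Gamma$. Since $A=\bar A_\Gamma$ is an admissible choice, we have also proved \eqref{pos} and strict monotonicity. Applying \eqref{pos} to $\pm z$ gives nondegeneracy.

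\emph{Step 3: continuity.} By monotonicity and Lemma \ref{lem:compact}, the one-sided limits of $\bar A_{\tilde\Gamma}$ as $\tilde\Gamma\to\Gamma$ exist and are solutions for $\Gamma$. The left limit dominates $\bar A_\Gamma$, hence equals it. The right limit equals $\bar A_\Gamma$ by Step 2. Analyticity now follows from the implicit function theorem.
\end{proof}

\subsection{The fold}

\begin{proposition}[The critical solution]\label{prop:fold}
The only solution for $\Gamma=\Gamma_c$ is $A_c=\bar A_{\Gamma_c}$. The kernel of $\mathrm d_u\cF$ at this solution is spanned by a positive function $\phi$. Near it, $\cS$ is a single analytic arc
\[
\Gamma=\Gamma_c-\kappa t^2+O(t^3),\qquad A=A_c+t\phi+O(t^2),\qquad\text{with }\kappa>0 .
\]
\end{proposition}

\begin{proof}
For $\Gamma<\Gamma_c$, solve $(2\bar A_\Gamma-\cL)z=1$ in $X$ and normalize. By \eqref{pos}, we obtain $\phi_\Gamma\ge0$ of norm one and $\mu_\Gamma>0$ such that
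\[
\phi_\Gamma+2\cK_0\big((\bar A_\Gamma-\jb x)\phi_\Gamma\big)=\mu_\Gamma\cK_01 .
\]
This identity bounds $\mu_\Gamma$ as $\Gamma\uparrow\Gamma_c$. By compactness of $\cK_0$, we get in the limit $\phi\ge0$ of norm one in $X$ with $(2A_c-\cL)\phi=\mu\ge0$.

If $\phi$ had a zero, \eqref{touch} would give $\mu=0$ and $\phi=0$ on a half-line, contrary to Lemma \ref{lem:reg}(iii). So $\phi>0$. If $\mu>0$, then $A_c$ would be nondegenerate by Lemma \ref{lem:mp}(iii), and solutions would exist beyond $\Gamma_c$. So $\mu=0$, and $\phi$ spans the kernel by \eqref{kernel}.

Let $z\in X\cap C^2$. Applying Lemma \ref{lem:mp}(iii) to $z-t\phi$, with $t$ large and $w=\phi$, we obtain
\begin{equation}\label{crit}
(2A_c-\cL)z\ge0\quad\Longrightarrow\quad(2A_c-\cL)z=0\ \text{ on some half-line }[x_*,\infty).
\end{equation}
If $A$ is a solution for $\Gamma_c$, then \eqref{diff} and \eqref{crit} give $A=A_c$ on a half-line. By Lemma \ref{lem:reg}(iii), $A=A_c$ everywhere.

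By \eqref{crit} again, $\partial_\Gamma\cF=\cK_01$ is not in the range of $\mathrm d_u\cF$. So the full derivative of $\cF$ is onto, with kernel spanned by $(0,\phi)$. Hence $\cS$ is locally an analytic arc $(\Gamma(t),A(t))$ with this tangent at $t=0$. Differentiating twice in $t$ gives
\[
(2A_c-\cL)(-\ddot A(0))=2\phi^2+\ddot\Gamma(0).
\]
Since $\phi>0$, \eqref{crit} forces $\ddot\Gamma(0)<0$.
\end{proof}

\section{Global continuation}\label{sec:global}

\subsection{Finiteness of the set of solutions}

\begin{proposition}\label{prop:finite}
For each $\Gamma$ there are finitely many solutions.
\end{proposition}

\begin{proof}
Fix $\Gamma$. By Proposition \ref{prop:law}, there is $x_*$ such that $\ell(A)<x_*$ for all solutions with this $\Gamma$. By Lemma \ref{lem:compact} they form a compact set. If it is infinite, its accumulation points form a nonempty compact set. Choose an accumulation point $u_0$ at which $u(x_*)$ is largest.

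This solution is degenerate. By \eqref{kernel}, Theorem \ref{thm:LS} applies with $\Lambda z=z(x_*)$. The analytic function $H(\Gamma,\cdot)$ given there has a non-isolated zero at $t=0$, so it vanishes near $0$. We obtain an arc of solutions with the same $\Gamma$ along which $u(x_*)=u_0(x_*)+t$. All its points are accumulation points, which contradicts the choice of $u_0$.
\end{proof}

\subsection{The global curve}

\begin{proposition}\label{prop:curve}
There is a curve with the properties stated in Theorem \ref{thm:1}(iv).
\end{proposition}

\begin{proof}
At a degenerate solution, the function $H$ of Theorem \ref{thm:LS} is not identically zero, by Proposition \ref{prop:finite}. By Theorem \ref{thm:puiseux}, every non-isolated point of $\cS$ therefore has a neighborhood made of finitely many analytic arcs which pass through that point and are otherwise disjoint. The same is true, with one arc, at nondegenerate solutions.

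Discard the isolated points of $\cS$. Replace each point where several arcs cross by one copy for each arc. The result is a one-dimensional manifold without boundary, and its natural map to $\cS$ is continuous and proper. By Propositions \ref{prop:upper} and \ref{prop:fold}, each point of the upper branch, including the fold, has exactly one preimage.

The component containing the upper branch is not compact, so it is homeomorphic to $\R$. The upper branch is a closed subset of it homeomorphic to a closed half-line. We may thus parameterize the component by $s\in\R$ so that the upper branch corresponds exactly to $s\le0$.

For $K$ large, every solution with $\Gamma<-K$ is positive by Proposition \ref{prop:shape}(i), hence maximal. So $\Gamma_s\ge-K$ for all $s>0$. By properness, the curve leaves every compact subset of $\cS$ as $s\to+\infty$. Lemma \ref{lem:compact} then gives $\ell(A_s)\to\infty$, and Proposition \ref{prop:law} gives $\Gamma_s\to0^+$.
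\end{proof}

\subsection{The singular end}

It remains to show that all solutions with a long bubble lie on one monotone arc. We first prove that perturbations of such a solution are, to leading order, translations of its front.

\begin{lemma}[Concentration at the front]\label{lem:conc}
Let $(\Gamma_n,A_n)$ and $(\tilde\Gamma_n,\tilde A_n)$ be solutions with the same reattachment point $\ell_n\to\infty$. Let $\beta\in\{0,\frac54\}$ and $\rho_n(x)=(1+\ell_n^{2/3}|x-\ell_n|)^{-\beta}$. Assume that $w_n\in C_b$ and $\gamma_n\in\R$ satisfy
\[
\cL w_n=(A_n+\tilde A_n)w_n+\gamma_n,\qquad \|w_n/\rho_n\|+|\gamma_n|=1,
\]
with $\gamma_n=0$ if $\beta=\frac54$. Then a subsequence of $w_n(\ell_n+\ell_n^{-2/3}y)$ converges locally uniformly to $cU'$, for some $c\ne0$.
\end{lemma}

\begin{proof}
If $\beta=0$, any local limit of $(w_n,\gamma_n)$ solves $\cL w+2xw=\gamma$, so $\gamma_n\to0$ by Lemma \ref{lem:liou}(ii). In both cases we can therefore choose, for large $n$, points with $|w_n(x_n)|\ge\frac12\rho_n(x_n)$. We claim that $d_n=\ell_n^{2/3}(x_n-\ell_n)$ is bounded.

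Suppose that $|d_n|\to\infty$ along a subsequence. Set
\[
r_n=\jb{x_n}^{-2/3},\qquad \tau_n=\frac{\ell_n^{2/3}r_n}{1+|d_n|},\qquad W_n(y)=\frac{w_n(x_n+r_ny)}{\rho_n(x_n)} .
\]
If $|x_n-\ell_n|\le\ell_n/2$, then $\tau_n\le2/|d_n|$. Otherwise $\tau_n\le|x_n-\ell_n|^{-1}$ and $|d_n|\le2|x_n-\ell_n|^{5/3}$. In either case $\tau_n\le C|d_n|^{-3/5}\to0$. Now
\[
|W_n(y)|\le\Big(\frac{1+|d_n|}{1+|d_n+(1+|d_n|)\tau_ny|}\Big)^{\beta}.
\]
For $\beta=0$ this bound equals $1$. For $\beta=\frac54$ it is at most $2^{5/4}$ when $|y|\le1/(2\tau_n)$, and its integral over $\R$ is $8(1+|d_n|)^{1/4}/\tau_n$. In that case
\[
\int_{1/(2\tau_n)}^\infty|W_n|y^{-5/2}\ud y\le C\tau_n^{3/2}(1+|d_n|)^{1/4}\to0 .
\]
So Lemma \ref{lem:reg}(ii) applies in both cases, and a subsequence of $W_n$ converges to a bounded $W$ with $|W(0)|\ge\frac12$.

If $x_n$ is bounded, an affine change of variable turns $W$ into a solution of $\cL v+2xv=0$. If $|x_n|\to\infty$, we use \eqref{sides} at the points $x_n+r_ny$, which is allowed because $\tau_n\to0$. Along a subsequence this gives $\cL W=\pm2W$. Both alternatives contradict Lemma \ref{lem:liou}, and the claim is proved.

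The functions $w_n(\ell_n+\ell_n^{-2/3}y)$ are bounded by $1$ and stay away from zero at $y=d_n$. A subsequence converges to a nonzero bounded solution of $\cL\Phi=2U\Phi$, and Proposition \ref{prop:front} concludes the proof.
\end{proof}

\begin{proposition}[Uniqueness of long bubbles]\label{prop:unique}
For all sufficiently large $\ell$, at most one solution has reattachment point $\ell$, and it is nondegenerate.
\end{proposition}

\begin{proof}
Suppose that there are pairs of distinct solutions with the same $\ell_n\to\infty$. Apply Lemma \ref{lem:conc} with $\beta=0$ to a multiple of $(A_n-\tilde A_n,\Gamma_n-\tilde\Gamma_n)$. Since $w_n(\ell_n)=0$, we get $cU'(0)=0$, which is impossible.

Next suppose that $\cL w_n=2A_nw_n$ with $0\ne w_n\in X$ and $\ell_n\to\infty$. By Lemma \ref{lem:decay}, $w_n=O(\jb x^{-5/4})$. So we may normalize $w_n$ as in Lemma \ref{lem:conc}, with $\beta=\frac54$ and $\tilde A_n=A_n$. Dominated convergence in the variable $y=\ell_n^{2/3}(z-\ell_n)$ gives, along a subsequence,
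\[
\ell_n^{19/6}\int_{\ell_n/2}^\infty w_n(z)z^{-5/2}\ud z\to c\int_\R U'\ud y=2c\ne0 .
\]
On the other hand, by \eqref{sides}, Lemma \ref{lem:solv} applies with $V=2A_n$ and $\gamma=0$. Here $P=O(\ell_n^{-25/12})$ and $Q=O(\ell_n^{-19/6})$. So the same integral is $O(\ell_n^{-43/12})$. Since $43/12>19/6$, this is a contradiction.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Part (i) follows from Propositions \ref{prop:bound}, \ref{prop:upper} and \ref{prop:finite}, and part (iv) is Proposition \ref{prop:curve}.

For $s>0$ the curve avoids the upper branch, and $\Gamma_s$ takes every value in $(0,\Gamma_c)$. This gives the second solution in (ii). Uniqueness at $\Gamma_c$ is in Proposition \ref{prop:fold}. For very negative $\Gamma$, all solutions are positive by Proposition \ref{prop:shape}(i), hence maximal.

Finally, $\Gamma\mapsto\min\bar A_\Gamma$ is continuous and strictly decreasing. It is positive at $\Gamma=0$. It is negative at $\Gamma_c$, because $A_c$ is degenerate and nonnegative solutions are not. Its unique zero is $\Gs$. The other assertions in (iii) are in Proposition \ref{prop:upper}.
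\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $\ell=\ell(A)>\sqrt{\Gamma_c}$, then $\cL A(\ell)=\Gamma-\ell^2<0$. By \eqref{touch}, $A'(\ell)>0$. Since $A$ is positive on $(\ell,\infty)$ and tends to infinity, the function $\ell(\cdot)$ is continuous on $\cS$ at this solution. As $\ell(A_s)\to\infty$, the curve contains a solution for each large value of $\ell$. It is the only one, by Proposition \ref{prop:unique}.

This uniqueness and Lemma \ref{lem:compact} show that $\ell\mapsto(\Gamma^\ell,A^\ell)$ is continuous. By nondegeneracy, $\ell\mapsto\Gamma^\ell$ is locally injective, hence strictly monotone. Proposition \ref{prop:law} gives $\sqrt\ell\,\Gamma^\ell\to3$, so it is decreasing. The remaining statements follow from Propositions \ref{prop:front} and \ref{prop:long}.
\end{proof}

\appendix
\section{Continuation toolkit}

Besides the analytic implicit function theorem, we use two classical results. The first is the Lyapunov--Schmidt reduction; see \cite[Chapter~8]{BT03}.

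\begin{theorem}\label{thm:LS}
Let $\cF:\R\times X\to X$ be real analytic, with $\cF(\Gamma_0,u_0)=0$. Assume that $\mathrm d_u\cF(\Gamma_0,u_0)$ is Fredholm of index zero with a one-dimensional kernel. Let $\Lambda\in X^*$ be nonzero on this kernel. Then there are analytic maps $(\Gamma,t)\mapsto u(\Gamma,t)\in X$ and $(\Gamma,t)\mapsto H(\Gamma,t)\in\R$, defined near $(\Gamma_0,0)$, with
\[
u(\Gamma_0,0)=u_0,\qquad \Lambda\big(u(\Gamma,t)-u_0\big)=t,
\]
such that the zeros of $\cF$ near $(\Gamma_0,u_0)$ are exactly the points $(\Gamma,u(\Gamma,t))$ with $H(\Gamma,t)=0$.
\end{theorem}

The second is the real form of the Puiseux parameterization of plane curves; see \cite[Chapter~7]{BT03} and \cite[Chapter~2]{W04}.

\begin{theorem}\label{thm:puiseux}
Let $H$ be real analytic and not identically zero near $p\in\R^2$, with $H(p)=0$. Either $p$ is an isolated zero, or it has a neighborhood in $H^{-1}(0)$ which is a finite union of arcs $\gamma_j([-1,1])$. Here each $\gamma_j$ is injective and analytic, $\gamma_j(0)=p$, and distinct arcs meet only at $p$.
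\end{theorem}

\end{document}
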